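\documentclass[a4paper,11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\setenumerate[1]{label=(\arabic*)}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{{\mathcal C}}
\newcommand{\CE}{{\mathcal E}}
\newcommand{\CF}{{\mathcal F}}
\newcommand{\CL}{{\mathcal L}}
\newcommand{\CZ}{{\mathcal Z}}
\newcommand{\FF}{{\mathbb F}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\CFI}{CFI}
\DeclareMathOperator{\sub}{sub}

\title{Roberson's Conjecture for Toroidal\\and Projective-Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
 Write $G \equiv_\CF G'$ if every graph in the class $\CF$ has equally many homomorphisms to $G$ and to $G'$.
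 The class $\CF$ is \emph{homomorphism-distinguishing closed} if adding any further graph to it makes this relation strictly finer.
 Roberson conjectured this for all classes closed under minors and disjoint unions.
 The conjecture was recently refuted in general, which leaves the question for which natural classes it holds.
 Planar graphs are one such class.

 We prove the conjecture for the graphs whose components embed in the torus, and for those whose components embed in the projective plane.
 For every surface, we prove it for the graphs whose components have a drawing in which independent edges cross evenly.
 Whether it holds for embeddability in every surface remains open, but we show that no subcubic graph witnesses a failure.

 As applications, we determine for any two surfaces whether one of the associated relations refines the other, and we classify the subgraph counts that are determined by homomorphism counts from toroidal or projective-planar graphs.
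\end{abstract}

\section{Introduction}

A graph $G$ is determined up to isomorphism by the numbers $\hom(F,G)$ of homomorphisms from all graphs $F$ to $G$, as shown by Lov\'asz \cite{Lovasz67}.
Restricting $F$ to a class $\CF$ gives the relation of \emph{homomorphism indistinguishability}: $G \equiv_\CF G'$ if $\hom(F,G) = \hom(F,G')$ for all $F \in \CF$.
Graphs of tree-width at most $k$ yield equivalence under the $k$-dimensional Weisfeiler-Leman algorithm \cite{Dvorak10,DellGR18}, and planar graphs yield quantum isomorphism \cite{MancinskaR20}.

To compare such relations, one needs to know which homomorphism counts they preserve.
The \emph{homomorphism-distinguishing closure} of $\CF$ is
\[\cl(\CF) \coloneqq \{H \mid \hom(H,G) = \hom(H,G') \text{ whenever } G \equiv_\CF G'\},\]
and $\CF$ is \emph{homomorphism-distinguishing closed} if $\cl(\CF) = \CF$.
Roberson \cite{Roberson22} conjectured that this holds whenever $\CF$ is closed under minors and disjoint unions, and he proved it for planar graphs.
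Further known cases include graphs of bounded tree-width \cite{Neuen23} and all such classes of forests \cite{NeuenS26}.
Kristj\'ansson \cite{Kristjansson26} showed that the conjecture fails in general.
So closedness has to be established class by class, and after planar graphs the obvious candidates are the graphs on other surfaces.

For a surface $\Sigma$, let $\CE_\Sigma$ be the class of graphs each of whose components embeds in $\Sigma$.
It is closed under minors and disjoint unions.
We abbreviate $\equiv_{\CE_\Sigma}$ by $\equiv_\Sigma$.
Neuen and Seppelt \cite{NeuenS26} proved that homomorphism indistinguishability over graphs of bounded genus differs from isomorphism, and that these relations form a strict hierarchy.
More generally, the closure of every proper minor-closed class excludes a minor \cite{KristjanssonMNRSY26}.
These results do not determine $\cl(\CE_\Sigma)$, and to our knowledge it has been determined only for the sphere.
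We settle the two next cases.

\begin{theorem}
 \label{thm:main}
 If $\Sigma$ is the torus or the projective plane, then $\CE_\Sigma$ is homomorphism-distinguishing closed.
\end{theorem}

We derive this from a statement about all surfaces.
Call a drawing \emph{independently even} if any two edges without a common end cross an even number of times.
Let $\CZ_\Sigma$ be the class of graphs each of whose components has such a drawing on $\Sigma$.
Clearly, $\CE_\Sigma \subseteq \CZ_\Sigma$.

\begin{theorem}
 \label{thm:even}
 For every surface $\Sigma$, the following classes are homomorphism-distinguishing closed:
 \begin{enumerate}
  \item\label{item:even-1} the class $\CZ_\Sigma$, and
  \item\label{item:even-2} the class of subcubic graphs in $\CE_\Sigma$.
 \end{enumerate}
\end{theorem}

The proof uses the graphs of Cai, F\"urer and Immerman \cite{CaiFI92}, together with Roberson's description of their homomorphism counts by \emph{oddomorphisms} \cite{Roberson22}.
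The main step shows that an oddomorphism transports independently even drawings on any surface.
For the plane, this is due to Kristj\'ansson, Moore, Neuen, Roberson, Seppelt and Young \cite[Theorem 3.1]{KristjanssonMNRSY26}, who sum the Hanani-Tutte equations over the fibres of the oddomorphism.
We extend their idea by summing curves instead of equations, which also keeps track of the homology of the surface.

Theorem \ref{thm:main} then follows from the strong Hanani-Tutte theorems for the two surfaces \cite{PelsmajerSS09,FulekPS21}.
This last step is not available in general, since $\CE_\Sigma \neq \CZ_\Sigma$ for the orientable surface of genus $4$ \cite{FulekK19}.
We do not determine $\cl(\CE_\Sigma)$ for the remaining surfaces.
For these we prove the following restrictions, the second of which does not use any Hanani-Tutte theorem.

\begin{theorem}
 \label{thm:all-surfaces}
 Let $\Sigma$ be a surface, let $H \in \cl(\CE_\Sigma)$, and let $M$ be a connected minor of $H$.
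 \begin{enumerate}
  \item\label{item:all-1} If $M$ is subcubic, then $M$ embeds in $\Sigma$.
  \item\label{item:all-2} If $M$ has minimum degree $\delta \geq 3$ and girth $\gamma \geq 4$ with $(\delta-2)(\gamma-2) \geq 4$, then
   \[\chi(\Sigma) \leq |V(M)| - \Big(1-\frac{2}{\gamma}\Big)|E(M)|.\]
 \end{enumerate}
\end{theorem}

The inequality is the one that Euler's formula would give if $M$ embedded in $\Sigma$.

\medskip

We give two applications.
First, Theorem \ref{thm:all-surfaces} suffices to compare the relations of any two surfaces, orientable or not.
This extends the hierarchy from \cite{NeuenS26}.

\begin{theorem}
 \label{thm:compare}
 Let $\Sigma$ and $\Sigma'$ be surfaces.
 Then $\equiv_{\Sigma'}$ refines $\equiv_\Sigma$ if and only if $\CE_\Sigma \subseteq \CE_{\Sigma'}$.
\end{theorem}

Second, let $\sub(P,G)$ be the number of subgraphs of $G$ that are isomorphic to $P$.
We call a graph parameter \emph{$\Sigma$-invariant} if it takes the same value on any two graphs related by $\equiv_\Sigma$.
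Neuen \cite{Neuen23} used closedness to classify the subgraph counts detected by the Weisfeiler-Leman algorithm.
With Theorem \ref{thm:main}, the same argument gives the following.

\begin{theorem}
 \label{thm:subgraphs}
 Let $\Sigma$ be the torus or the projective plane, and let $P$ be a graph.
 Then $\sub(P,\cdot)$ is $\Sigma$-invariant if and only if every homomorphic image of $P$ belongs to $\CE_\Sigma$.
\end{theorem}

\section{Preliminaries}

Graphs are finite, undirected and simple.
We write $N_G(v)$ for the set of neighbours of $v$ and $E_G(v)$ for the set of edges at $v$.
An edge is identified with the set of its two ends, and two edges are \emph{independent} if they are disjoint.
A graph is \emph{subcubic} if its maximum degree is at most $3$.

A \emph{homomorphism} from $F$ to $G$ is a map $V(F) \to V(G)$ that sends edges to edges.
Its \emph{fibres} are the preimages of single vertices.
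The graph $G$ is a \emph{homomorphic image} of $F$ if some homomorphism is surjective on both vertices and edges.
Writing $+$ for disjoint union, we have
\begin{equation}
 \label{eq:sum}
 \hom(F_1+F_2,G) = \hom(F_1,G)\hom(F_2,G), \qquad \hom(K,G_1+G_2) = \hom(K,G_1)+\hom(K,G_2),
\end{equation}
where $K$ is connected.

A \emph{surface} is a compact connected $2$-manifold without boundary.
Its Euler characteristic is $\chi(\Sigma)$ and its \emph{Euler genus} is $2-\chi(\Sigma)$.
If a non-empty graph $F$ is embedded in $\Sigma$ with $f$ faces, then
\begin{equation}
 \label{eq:euler}
 \chi(\Sigma) \leq |V(F)| - |E(F)| + f,
\end{equation}
with equality if all faces are discs.
Every minor of a graph that embeds in $\Sigma$ also embeds in $\Sigma$.
We refer to \cite{MoharT01} for background.

\section{Closure and Oddomorphisms}

This section reduces membership in the closure to the existence of certain homomorphisms.

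\begin{definition}[Roberson \cite{Roberson22}]
 Let $\varphi$ be a homomorphism from $F$ to a graph $H$ without isolated vertices.
 A vertex $a \in V(F)$ is \emph{odd} if it has an odd number of neighbours in $\varphi^{-1}(v)$ for each $v \in N_H(\varphi(a))$.
 It is \emph{even} if all these numbers are even.
 We call $\varphi$ an \emph{oddomorphism} if
 \begin{enumerate}[label=(\Roman*)]
  \item each vertex of $F$ is odd or even, and
  \item the number of odd vertices in each fibre is odd.
 \end{enumerate}
 It is a \emph{weak oddomorphism} if it restricts to an oddomorphism from some subgraph of $F$ to $H$.
\end{definition}

The identity is an oddomorphism.
If $\varphi$ is an oddomorphism, then every fibre $\varphi^{-1}(v)$ contains an odd vertex, and
\begin{equation}
 \label{eq:degree}
 \deg_F(a) \geq \deg_H(v) \quad\text{for every odd vertex } a \in \varphi^{-1}(v).
\end{equation}

Let $C$ be a connected graph with at least one edge, fix $r \in V(C)$, and let $i \in \{0,1\}$.
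The vertices of $\CFI_i(C)$ are the pairs $(v,S)$ with $v \in V(C)$ and $S \subseteq E_C(v)$, where $|S|$ is even for $v \neq r$ and $|S| \equiv i \bmod 2$ for $v = r$.
Two vertices $(u,S)$ and $(v,T)$ are adjacent if $uv$ is an edge of $C$ that lies in both or in neither of $S$ and $T$.

\begin{theorem}[{\cite[Theorem 3.13]{Roberson22}}]
 \label{thm:cfi}
 Every graph $F$ satisfies $\hom(F,\CFI_0(C)) \geq \hom(F,\CFI_1(C))$.
 The inequality is strict exactly if $F$ has a weak oddomorphism to $C$.
\end{theorem}

\begin{lemma}[{\cite[Lemma 5.6]{Roberson22}}]
 \label{la:minor}
 If $F$ has a weak oddomorphism to $C$ and $M$ is a minor of $C$, then some minor of $F$ has an oddomorphism to $M$.
\end{lemma}

We also need a version of \cite[Theorem 6.2]{Roberson22} that applies to a single graph of the closure.

\begin{lemma}
 \label{la:closure}
 Let $\CF$ be closed under subgraphs, let $H \in \cl(\CF)$, and let $C$ be a component of $H$ with at least one edge.
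 Then some connected graph in $\CF$ has a weak oddomorphism to $C$.
\end{lemma}

\begin{proof}
 Suppose not, and set $G_i \coloneqq \CFI_i(C) + H$ for $i \in \{0,1\}$.
 By Theorem \ref{thm:cfi} and \eqref{eq:sum}, we have $\hom(F,G_0) = \hom(F,G_1)$ for all connected $F \in \CF$.
 The components of a graph in $\CF$ lie in $\CF$, so $G_0 \equiv_\CF G_1$.

 On the other hand, each component $K$ of $H$ satisfies $\hom(K,G_0) \geq \hom(K,G_1) > 0$, and the first inequality is strict for $K = C$.
 Multiplying over all components gives $\hom(H,G_0) > \hom(H,G_1)$.
 This contradicts $H \in \cl(\CF)$.
\end{proof}

\section{Graphs on Surfaces}

We now prove Theorems \ref{thm:main}, \ref{thm:even} and \ref{thm:all-surfaces}.
Fix a surface $\Sigma$.

\subsection{Drawings}

All curves are piecewise linear.
A \emph{drawing} represents the vertices of a graph by distinct points, and each edge by a curve between its ends that passes through no other vertex.
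Apart from common ends, curves meet only in finitely many transversal crossings.
Edges may cross themselves.
This is harmless: one of the two smoothings of a self-crossing keeps the curve connected, and it changes no other crossing.

We use two Hanani-Tutte theorems.

\begin{theorem}[\cite{PelsmajerSS09,FulekPS21}]
 \label{thm:strong-ht}
 Let $\Sigma$ be the projective plane or the torus.
 Every graph with an independently even drawing on $\Sigma$ embeds in $\Sigma$.
\end{theorem}

\begin{theorem}[\cite{CairnsN00,PelsmajerSS09b}]
 \label{thm:weak-ht}
 Let $\Sigma$ be any surface.
 If a graph has a drawing on $\Sigma$ in which every two distinct edges cross an even number of times, then it embeds in $\Sigma$.
\end{theorem}

The second theorem has the following well-known consequence.

\begin{lemma}
 \label{la:subcubic}
 Every subcubic graph with an independently even drawing on $\Sigma$ embeds in $\Sigma$.
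\end{lemma}

\begin{proof}
 Let $e$ and $f$ be distinct edges that cross an odd number of times.
 They have a common end $v$.
 Since $v$ has degree at most $3$, they are consecutive in the cyclic order of the edges around $v$.
 Exchanging their positions in a small disc around $v$ adds one crossing between $e$ and $f$, and no other crossing.
 After doing this for all such pairs, Theorem \ref{thm:weak-ht} applies.
\end{proof}

We also use \emph{finger moves}.
Let $f$ be an edge and let $s \notin f$ be a vertex.
To \emph{pull $f$ around $s$}, we insert a detour into $f$ that follows a generic path to a point close to $s$, circles $s$ once, and returns alongside that path.
For an edge $e \neq f$, this changes the parity of the number of crossings between $e$ and $f$ exactly if $s \in e$.
Pairs of edges that do not involve $f$ are unaffected.

Finally, we recall two standard facts about homology over $\FF_2$.
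A \emph{chain} is a formal sum of curves with coefficients in $\FF_2$.
Its \emph{boundary} $\partial c$ is the formal sum of the endpoints of these curves.
Two chains $c,d$ are in \emph{general position} if their curves meet only in finitely many transversal crossings at interior points.
In that case $c \cdot d \in \FF_2$ denotes the parity of the number of crossings, which is symmetric and bilinear.

\begin{enumerate}[label=(H\arabic*)]
 \item\label{item:h1} If $\partial c = p+q$ for distinct points $p,q$, then there is a curve $\alpha$ from $p$ to $q$ such that $c + \alpha$ is null-homologous.
 \item\label{item:h2} If $z$ is a null-homologous chain, then there is an $\FF_2$-valued function $D$ on the complement of its curves such that $z \cdot d = \sum_{p \in \partial d} D(p)$ for each chain $d$ in general position with $z$.
\end{enumerate}

For \ref{item:h1}, take any curve $\alpha_0$ from $p$ to $q$ and prepend a closed curve through $p$ that represents the homology class of $c+\alpha_0$.
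The result may be perturbed while its ends stay fixed.
For \ref{item:h2}, take the indicator function of a $2$-chain bounded by $z$.

\subsection{Transporting Even Drawings}

The next lemma is the main step towards Theorems \ref{thm:main} and \ref{thm:even}.

\begin{lemma}
 \label{la:transport}
 Let $\varphi$ be an oddomorphism from $F$ to a graph $H$ without isolated vertices.
 If $F$ has an independently even drawing on $\Sigma$, then so does $H$.
\end{lemma}

\begin{proof}
 Fix an independently even drawing of $F$.
 For $v \in V(H)$, let $O_v$ be the formal sum of the odd vertices in $\varphi^{-1}(v)$.
 For $e = uv \in E(H)$, let $A_e$ be the sum of the curves of all edges of $F$ between $\varphi^{-1}(u)$ and $\varphi^{-1}(v)$.
 A vertex in one of these two fibres lies on an odd number of these edges exactly if it is odd.
 Hence $\partial A_e = O_u + O_v$.

 If $e$ and $f$ are independent edges of $H$, then every edge in $A_e$ is independent of every edge in $A_f$.
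 Therefore
 \begin{equation}
  \label{eq:aa}
  A_e \cdot A_f = 0 \quad\text{for all independent } e,f \in E(H).
 \end{equation}

 We first construct some drawing of $H$.
 Choose distinct points $p_v$, for $v \in V(H)$, outside the drawing of $F$.
 Join each odd vertex in $\varphi^{-1}(v)$ to $p_v$ by a curve, and let $B_v$ be the sum of these curves.
 Their number is odd, so $\partial B_v = O_v + p_v$.
 For $e = uv \in E(H)$, the chain
 \[c_e \coloneqq A_e + B_u + B_v\]
 thus has boundary $p_u + p_v$.
 By \ref{item:h1}, there is a curve $\alpha_e$ from $p_u$ to $p_v$ such that $c_e + \alpha_e$ is null-homologous.
 Let $D_e$ be the function that \ref{item:h2} provides for $c_e + \alpha_e$.

 We choose all new curves generically.
 That is, their interiors avoid the vertices of $F$ and the points $p_v$, and they cross each other and the edges of $F$ transversally.
 The points $p_v$ and the curves $\alpha_e$ then form a drawing of $H$.

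 Next, we compute its crossing parities.
 Let $e$ and $f$ be independent edges of $H$.
 Each of $c_e,\alpha_e$ is in general position with each of $c_f,\alpha_f$, so \ref{item:h2} gives
 \[(c_e+\alpha_e) \cdot \alpha_f = \sum_{t \in f} D_e(p_t) \qquad\text{and}\qquad (c_f+\alpha_f) \cdot c_e = \sum_{s \in e} D_f(p_s).\]
 We add these equations and expand $c_e \cdot c_f$ using \eqref{eq:aa}.
 This yields
 \begin{equation}
  \label{eq:parity}
  \alpha_e \cdot \alpha_f = \sum_{s \in e}\big(D_f(p_s) + B_s \cdot A_f\big) + \sum_{t \in f}\big(D_e(p_t) + B_t \cdot A_e\big) + \sum_{s \in e}\sum_{t \in f} B_s \cdot B_t.
 \end{equation}

 It remains to remove the odd parities by finger moves.
 Fix a linear order on $V(H)$.
 For every edge $f \in E(H)$ and every vertex $s \in V(H) \setminus f$, define
 \[x(s,f) \coloneqq D_f(p_s) + B_s \cdot A_f + \sum_{t \in f,\ t > s} B_s \cdot B_t.\]
 All terms are defined because $s \notin f$.
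 For independent $e$ and $f$, each term $B_s \cdot B_t$ with $s \in e$ and $t \in f$ occurs in exactly one of $x(s,f)$ and $x(t,e)$.
 So \eqref{eq:parity} becomes
 \begin{equation}
  \label{eq:finger}
  \alpha_e \cdot \alpha_f = \sum_{s \in e} x(s,f) + \sum_{t \in f} x(t,e).
 \end{equation}
 Now pull $f$ around $s$ for every pair with $x(s,f) = 1$.
 For independent $e$ and $f$, the total change of their crossing parity is the right-hand side of \eqref{eq:finger}.
 Hence the resulting drawing of $H$ is independently even.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:even}]
 Both classes are closed under subgraphs, so Lemma \ref{la:closure} applies to them.

 For Part \ref{item:even-1}, let $H \in \cl(\CZ_\Sigma)$ and let $C$ be a component of $H$ with at least one edge.
 Some connected $F \in \CZ_\Sigma$ has a subgraph $F'$ with an oddomorphism to $C$.
 An independently even drawing of $F$ restricts to one of $F'$, and Lemma \ref{la:transport} turns it into one of $C$.
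 Components without edges can be drawn trivially, so $H \in \CZ_\Sigma$.

 For Part \ref{item:even-2}, let $\CC$ be the class in question, let $H \in \cl(\CC)$, and let $C$ be a component of $H$ with at least one edge.
 As before, there is an oddomorphism to $C$ from a subcubic graph that embeds in $\Sigma$.
 By \eqref{eq:degree}, the graph $C$ is subcubic.
 By Lemmas \ref{la:transport} and \ref{la:subcubic}, it embeds in $\Sigma$.
 Thus $H \in \CC$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
 For these two surfaces, $\CE_\Sigma = \CZ_\Sigma$ by Theorem \ref{thm:strong-ht}.
 The claim follows from Theorem \ref{thm:even}\ref{item:even-1}.
\end{proof}

\subsection{Euler's Inequality}

For the second part of Theorem \ref{thm:all-surfaces}, we simplify an embedded source graph until its faces are as long as the cycles of the target.

\begin{lemma}
 \label{la:euler}
 Let $M$ be a graph of minimum degree $\delta \geq 3$ and girth $\gamma \geq 4$ with $(\delta-2)(\gamma-2) \geq 4$.
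 If some graph that embeds in $\Sigma$ has an oddomorphism to $M$, then
 \[\chi(\Sigma) \leq |V(M)| - \Big(1-\frac{2}{\gamma}\Big)|E(M)|.\]
\end{lemma}

\begin{proof}
 Among all graphs that embed in $\Sigma$ and have an oddomorphism to $M$, choose $F$ with as few vertices as possible.
 Fix an embedding and an oddomorphism $\varphi$.

 We claim that no face has two distinct vertices $a,b$ of the same fibre on its boundary.
 Otherwise, join $a$ and $b$ by an arc in that face and contract the arc.
 No loop arises, because $a$ and $b$ are non-adjacent.
 At every common neighbour of $a$ and $b$, delete both of the resulting parallel edges.
 We obtain a smaller simple graph embedded in $\Sigma$, in which the merged vertex has neighbourhood $N_F(a) \mathbin{\triangle} N_F(b)$.

 The merged vertex is odd if exactly one of $a,b$ was odd, and it is even otherwise.
 For every other vertex, the number of its neighbours in each fibre keeps its parity.
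 The number of odd vertices in each fibre keeps its parity as well.
 So $\varphi$ induces an oddomorphism on the smaller graph (this is the $\FF_2$-quotient of \cite{Roberson22,KristjanssonMNRSY26}).
 This contradicts the choice of $F$ and proves the claim.

 Next, every even vertex has degree at least $4$.
 Its degree is even, and an isolated vertex could be deleted.
 If its degree were $2$, then its two neighbours would lie in the same fibre and on a common face, contrary to the claim.
 Together with \eqref{eq:degree}, it follows that $F$ has minimum degree at least $3$.

 Consequently, a boundary walk of a face never reverses along the edge it has just traversed, so it contains a cycle.
 By the claim, $\varphi$ is injective on this cycle and maps it to a cycle of $M$.
 Every boundary walk therefore has length at least $\gamma$.
 The lengths of all boundary walks add up to $2|E(F)|$, so there are at most $2|E(F)|/\gamma$ faces.
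 With $\kappa \coloneqq \frac12 - \frac1\gamma$, Inequality \eqref{eq:euler} gives
 \[\chi(\Sigma) \leq |V(F)| - 2\kappa|E(F)| = \sum_{a \in V(F)} \big(1 - \kappa\deg_F(a)\big).\]

 No summand is positive.
 For even vertices, this holds because $\gamma \geq 4$ implies $4\kappa \geq 1$.
 For odd vertices, it follows from \eqref{eq:degree}, since $(\delta-2)(\gamma-2) \geq 4$ is equivalent to $\delta\kappa \geq 1$.
 So we may keep one odd vertex from each fibre and discard all other summands.
 Using \eqref{eq:degree} once more, we obtain
 \[\chi(\Sigma) \leq \sum_{v \in V(M)} \big(1-\kappa\deg_M(v)\big) = |V(M)| - 2\kappa|E(M)|. \qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all-surfaces}]
 We may assume that $M$ has an edge.
 Since $M$ is connected, it is a minor of a component $C$ of $H$.
 By Lemma \ref{la:closure}, some connected graph $F \in \CE_\Sigma$ has a weak oddomorphism to $C$.
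 By Lemma \ref{la:minor}, a minor $F'$ of $F$ has an oddomorphism to $M$.
 The graph $F$ embeds in $\Sigma$, and hence so does $F'$.
 Part \ref{item:all-1} now follows from Lemmas \ref{la:transport} and \ref{la:subcubic}, and Part \ref{item:all-2} from Lemma \ref{la:euler}.
\end{proof}

\section{Comparing Surfaces and Counting Subgraphs}

\subsection{Comparing Surfaces}

Although Theorem \ref{thm:all-surfaces}\ref{item:all-1} concerns only subcubic graphs, these already tell any two surface classes apart.

\begin{proof}[Proof of Theorem \ref{thm:compare}]
 If $\CE_\Sigma \subseteq \CE_{\Sigma'}$, then $\equiv_{\Sigma'}$ refines $\equiv_\Sigma$ by definition.

 Conversely, suppose that $\equiv_{\Sigma'}$ refines $\equiv_\Sigma$.
 Then $\CE_\Sigma \subseteq \cl(\CE_{\Sigma'})$.
 Let $H$ be a connected graph embedded in $\Sigma$.
 Inside a small disc around each vertex $v$ of degree $d \geq 4$, replace $v$ by a path on $d$ vertices, and attach the $d$ former edges of $v$ to these vertices in their cyclic order.
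 The resulting graph $H^+$ is connected and subcubic, embeds in $\Sigma$, and has $H$ as a minor.
 In particular, $H^+ \in \cl(\CE_{\Sigma'})$.
 By Theorem \ref{thm:all-surfaces}\ref{item:all-1}, the graph $H^+$ embeds in $\Sigma'$, and so does $H$.
\end{proof}

For example, the relations of the torus and of the projective plane are incomparable.
Indeed, $K_7$ is toroidal but not projective-planar, and there are projective-planar graphs of arbitrarily large orientable genus (see \cite{MoharT01}).
More generally, homomorphism counts from the graphs on a fixed orientable surface never determine those from all projective-planar graphs.

\subsection{Subgraph Counts}

We need two known results.
For a graph $P$, let $\CL(P)$ contain one graph from each isomorphism class of homomorphic images of $P$.

\begin{theorem}[\cite{CurticapeanDM17}]
 \label{thm:expansion}
 For every graph $P$ there are non-zero rational numbers $\beta_L$, for $L \in \CL(P)$, such that all graphs $G$ satisfy
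 \[\sub(P,G) = \sum_{L \in \CL(P)} \beta_L \hom(L,G).\]
\end{theorem}

\begin{lemma}[Seppelt \cite{Seppelt23}]
 \label{la:seppelt}
 Let $\CF$ be homomorphism-distinguishing closed.
 Consider a finite linear combination $\sum_{L \in \CL} \beta_L \hom(L,\cdot)$ with non-zero real coefficients and pairwise non-isomorphic graphs $L$.
 If it is constant on every equivalence class of $\equiv_\CF$, then $\CL \subseteq \CF$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:subgraphs}]
 If $\CL(P) \subseteq \CE_\Sigma$, then every term in Theorem \ref{thm:expansion} is $\Sigma$-invariant, and hence so is $\sub(P,\cdot)$.
 Conversely, suppose that $\sub(P,\cdot)$ is $\Sigma$-invariant.
 By Theorem \ref{thm:main}, we may apply Lemma \ref{la:seppelt} to $\CE_\Sigma$ and the expansion from Theorem \ref{thm:expansion}.
 This gives $\CL(P) \subseteq \CE_\Sigma$.
\end{proof}

In particular, homomorphism counts from toroidal graphs determine the number of $n$-cliques exactly for $n \leq 7$.
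Those from projective-planar graphs do so exactly for $n \leq 6$.

On an arbitrary surface, Theorem \ref{thm:all-surfaces}\ref{item:all-2} gives an exact answer for complete bipartite graphs with both sides of size at least $4$, and an asymptotically exact one for graphs of large girth.

\begin{corollary}
 Let $\Sigma$ be a surface of Euler genus $g$.
 \begin{enumerate}
  \item For $s,t \geq 4$, the parameter $\hom(K_{s,t},\cdot)$ is $\Sigma$-invariant if and only if $K_{s,t}$ embeds in $\Sigma$.
  \item Let $H$ be a connected graph of minimum degree at least $3$ and girth $\gamma > 6$.
   If $\hom(H,\cdot)$ is $\Sigma$-invariant, then $H$ embeds in a surface of Euler genus at most $\frac{\gamma}{\gamma-6} \cdot g$.
 \end{enumerate}
\end{corollary}

\begin{proof}
 The parameter $\hom(H,\cdot)$ is $\Sigma$-invariant precisely if $H \in \cl(\CE_\Sigma)$.

 For the first part, an embedding of $K_{s,t}$ clearly implies invariance.
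 Conversely, invariance and Theorem \ref{thm:all-surfaces}\ref{item:all-2} give $2-g \leq s+t-st/2$, that is, $g \geq (s-2)(t-2)/2$.
 By Ringel's formulas for the orientable and the non-orientable genus of $K_{s,t}$ (see \cite{MoharT01}), this inequality implies that $K_{s,t}$ embeds in $\Sigma$.

 For the second part, let $n \coloneqq |V(H)|$ and $m \coloneqq |E(H)|$.
 The degree bound implies $m \leq 3(m-n)$, so Theorem \ref{thm:all-surfaces}\ref{item:all-2} gives
 \[g \geq 2 + (m-n) - \frac{2m}{\gamma} \geq 2 + \Big(1-\frac{6}{\gamma}\Big)(m-n).\]
 Every embedding of $H$ whose faces are discs has Euler genus at most $m-n+1$, and this is at most $\frac{\gamma}{\gamma-6} \cdot g$.
\end{proof}

\end{document}
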